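\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}

\title{Square function estimates for two-parameter small caps of the cone and for small caps of the paraboloid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to logarithms, the best constant in the $L^p$ square function estimate for caps of dimensions $R^{-\beta_2}\times R^{-\beta_1}\times R^{-1}$ on the cone in $\R^3$, for all $\beta_1\in[\frac12,1]$, $\beta_2\in[0,1]$ and $2\le p<\infty$. Gan treated $\beta_2=0$, with a loss of $R^\e$. We also extend his estimate for the parabola to paraboloids of every dimension, outside an explicit window of exponents.
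\end{abstract}

\maketitle

\section{Introduction}

Let $\{\ga\}$ be a partition of the $R^{-1}$-neighborhood of a hypersurface, and let $f_\ga$ be Schwartz functions with Fourier support in $\ga$. Put
\[ f=\sum_\ga f_\ga,\qquad S=\Big(\sum_\ga|f_\ga|^2\Big)^{1/2}. \]
We look for the least constant $K_p$ in the

\medskip
\noindent{\bf Square function estimate}:
\[ \|f\|_p\le K_p\|S\|_p . \]

For canonical caps, which have width $R^{-1/2}$, the $L^4$ estimate is due to C\'ordoba and Fefferman for the parabola and to Guth, Wang and Zhang \cite{GWZ} for the cone in $\R^3$. Cushman, Demeter and Wu \cite{CDW} reproved the latter by superorthogonality, with the sharp logarithmic loss. In higher dimensions, Temur \cite{Te} deduced the canonical estimates, up to the critical exponent, from an OpenAI manuscript on local smoothing.

Finer partitions were introduced in decoupling theory by Demeter, Guth and Wang \cite{DGW}. Gan \cite{Gan} found $K_p$, up to $R^\e$, for the small caps of the parabola and for the $1\times R^{-\beta}\times R^{-1}$ sectors of the cone. Kim, Wang and Yeung \cite{KWY} treated still narrower caps of the parabola, with logarithmic losses.

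A plank of the cone can be cut radially as well as in angle. Guth and Maldague \cite{GM} proved sharp decoupling for the resulting two-parameter family of caps. Our main theorem is the sharp square function estimate for this whole family. A second theorem concerns the paraboloid.

\subsection{Small caps}

Throughout, $R\ge4$ in the statements of the theorems, $q=p/2$, the angular width of a cap is $r^{-1}$, and $M=rR^{-1/2}$. We write $X\lessapprox Y$ if $X\lesssim_\e R^\e Y$ for every $\e>0$.

\subsubsection{Small caps for cone}

Let $\vp\in C^2(\R)$ satisfy $\vp(0)=\vp'(0)=0$ and $1\le\vp''\le2$. We use the coordinates
\[ \xi=\rho\,(1,t,\vp(t)+h). \]
Let $r=R^{\beta_1}$ and $a=R^{\beta_2}$, where $a$, $r$ and $R^{1/2}$ are powers of two. The small caps are the sets
\[ \ga=\{\rho\in I,\ t\in J,\ |h|\le R^{-1}\}, \]
where $I\subset[1,2]$ and $J\subset[0,1]$ are dyadic intervals of lengths $a^{-1}$ and $r^{-1}$. Define
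\begin{equation}\label{defV}
\begin{gathered}
N=\max\big\{1,\min\{r/a,(R/a)^{1/2}\}\big\},\\
V(a,r,R)=a\,\min\{a,r\}\,\min\{a,r,R\}\,N^{(4-q)_+}.
\end{gathered}
\end{equation}

\begin{theorem}\label{thmcone}
For $\frac12\le\beta_1\le1$, $0\le\beta_2\le1$ and $2\le p<\infty$,
\[ (\log R)^{-1/p}\,C_p\lesssim K_p\lesssim(\log R)^2\,C_p, \]
where
\[
C_p=\begin{cases}
\big(M\max\{a,M\}\big)^{\frac12-\frac1p},&2\le p\le4,\\[4pt]
\dfrac{(ar)^{1/2}}{V(a,r,R)^{1/p}}+\dfrac{(aM)^{1/2}}{(a\min\{a,M\})^{1/p}},&4<p<\infty.
\end{cases}
\]
\end{theorem}

When $\beta_2=0$ we have $V=R^{(2-p/4)_+}$. This recovers \cite[Theorem 2]{Gan}, with $R^\e$ replaced by $(\log R)^2$. When $\beta_2>0$, the two terms can cross at a new critical exponent. For example, square caps ($\beta_1=\beta_2=\beta$) have
\[ C_p\sim R^{(2\beta-\frac12)(\frac12-\frac1p)}+R^{\beta(1-\frac3p)}, \]
with critical exponent $2+4\beta$.

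We prove the upper bound when $\wh f_\ga$ is supported in the larger set
\[ A\ga=\{A^{-1}\le\rho\le A,\ \dist(\rho,I)\le A/a,\ \dist(t,J)\le A/r,\ |h|\le A/R\}, \]
for any fixed $A\ge2$. This covers smooth partitions of unity and non-dyadic parameters. It also covers the light cone, which consists of finitely many pieces with $\vp(t)=1-\sqrt{1-t^2}$, $0\le t\le\frac12$. The examples use one bump function per cap and work equally in these settings.

\begin{remark}
Gan's proof uses the wave envelope estimate of \cite{GM}. For $p>4$ this produces the term $R^{q-2}\sum_\theta\|f_\theta\|_p^p$, a sum over canonical planks, which is too large once $\beta_2>0$. We use instead a bilinear estimate without diagonal terms (Lemma \ref{offdiag}). It rests on the vanishing of nonalternating pairings of sectors, which is the idea of \cite{CDW}. The proof of Theorem \ref{thmcone} is self-contained.
\end{remark}

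\subsubsection{Small caps for paraboloid}

Let $d\ge2$, $r=R^\alpha$ and $p_0=2+\frac2d$. The small caps in $\R^{d+1}$ are
\[ \ga=\{(\xi,\xi_{d+1}):\xi\in J,\ |\xi_{d+1}-|\xi|^2|\le R^{-1}\}, \]
where $J\subset[0,1]^d$ is a dyadic cube of side $r^{-1}$. Fixed enlargements are again allowed.

Part of the next theorem uses the following two estimates.
\begin{itemize}
\item[(SF)] If $\alpha=\frac12$ and $2\le p\le p_0$, then $K_p\lessapprox1$.
\item[(K)] If $T$ ranges over tubes in $\R^{d+1}$ of radius $L$ and length $L^2$ with $L^{-1}$-separated directions, and $c_T\ge0$, then
\[ \int\Big(\sum c_T\mathbf 1_T\Big)^{p_0/2}\lesssim_\e L^\e\sum c_T^{p_0/2}|T|. \]
\end{itemize}
Estimate (SF), for the paraboloid and for the sphere, is \cite[Theorem 2]{Te}, where it is deduced from the OpenAI manuscript mentioned above. The Kakeya estimate (K) follows from the spherical case by \cite{Ca}.

\begin{theorem}\label{thmpar}
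Let $\frac12\le\alpha\le1$ and $2\le p<\infty$, and put
\[ C_{\alpha,p}=R^{d(\alpha-\frac12)(\frac12-\frac1p)}+R^{\alpha(\frac d2-\frac{d+1}p)}. \]
Then $K_p\gtrsim C_{\alpha,p}$. Moreover $K_p\lessapprox C_{\alpha,p}$ in each of the following cases:
\begin{itemize}
\item[(a)] $p\ge2+\frac4{d+1}$, or $\alpha\ge\frac d{d+1}$;
\item[(b)] $p\le p_0$;
\item[(c)] $\alpha=\frac12$.
\end{itemize}
Only \textup{(b)} and \textup{(c)} depend on \textup{(SF)} and \textup{(K)}.
\end{theorem}

\begin{remark}
Case (a) follows Gan's bilinear method, and (b) is a short consequence of (SF). The main work is in (c), for which we prove an amplitude dependent estimate in the spirit of \cite{GM}. We do not prove the upper bound when both $\frac12<\alpha<\frac d{d+1}$ and $p_0<p<2+\frac4{d+1}$. Nor do we claim that the powers of $\log R$ in Theorem \ref{thmcone} are optimal.
\end{remark}

\subsection{Elementary tools}

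For dyadic cubes $J,J'$ of the same side $s$, write $J\sim J'$ if their $\ell^\infty$ distance lies in $[s,4s]$. We use the following broad-narrow inequality (compare \cite{KWY}).

\begin{lemma}\label{broad}
Let $z_\theta$ be complex numbers indexed by the dyadic cubes $\theta\subset[0,1]^d$ of side $R^{-1/2}$, and let $z_J=\sum_{\theta\subset J}z_\theta$. Then
\[ \Big|\sum_\theta z_\theta\Big|\le3^d\max_\theta|z_\theta|+6^d\sum_{R^{-1/2}\le s\le1}\ \max_{J\sim J'\text{ of side }s}|z_Jz_{J'}|^{1/2}. \]
\end{lemma}

\begin{proof}
Suppose we have a family of dyadic cubes of side $2s$ inside a cube of side $6s$. Among their children choose $J$ with $|z_J|$ largest, and keep only the children that touch $J$. Each of the at most $6^d$ discarded children $J'$ satisfies $J'\sim J$ and $|z_{J'}|\le|z_Jz_{J'}|^{1/2}$. Iterate, starting from $[0,1]^d$.
\end{proof}

We also use two standard facts. Let $B\subset\R^d$ be a cube of side $r$, and let $w_B=(1+\dist(\cdot,B)/r)^{-n}$ with $n$ arbitrary. Suppose the functions $\wh g_k$ are supported in balls of radius $O(1/r)$ with $\gtrsim1/r$-separated centers. Then we have \emph{local orthogonality} and \emph{local constancy}:
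\[ \int_B\Big|\sum_kg_k\Big|^2\lesssim\int\sum_k|g_k|^2w_B,\qquad \sup_B|g_k|^2\lesssim|B|^{-1}\int|g_k|^2w_B . \]

\section{Small cap square function estimate for cone}

For $x\in\R^3$ put $P_x(t)=x_1+tx_2+\vp(t)x_3$ and
\[ \|x\|_t=\frac{|P_x(t)|}a+\frac{|P_x'(t)|}r+\frac{|x_3|}R . \]
The coordinates $(P_x(t),P_x'(t),x_3)$ have Jacobian one. They are dual to
\begin{equation}\label{frame}
\big(\xi_1,\ \ \xi_2-t\xi_1,\ \ \xi_3-\vp(t)\xi_1-\vp'(t)(\xi_2-t\xi_1)\big).
\end{equation}
Let $t_\ga$ be the midpoint of the interval $J$ of $\ga$. Since $r^2\ge R$, the cap $\ga$ is comparable to an $a^{-1}\times r^{-1}\times R^{-1}$ box in the coordinates \eqref{frame} at $t=t_\ga$.

The substitution $(\rho,t,h)\mapsto(\rho,(t-t_0)/s,h/s^2)$ is linear in $\xi$. It replaces $\vp$ by another function in the same class and changes the parameters by
\begin{equation}\label{rescale}
(a,r,R)\longmapsto(a,rs,Rs^2).
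\end{equation}
For this reason we allow all powers of two $a,r,R\ge1$ with $r^2\ge R$ in the intermediate statements.

\subsection{Sharp examples}

Let each $\wh f_\ga$ be a nonnegative bump of integral one, adapted to a box inside $\ga$ of comparable dimensions. Then $|f|\gtrsim ar$ on a ball of radius $\sim1$, so $\|f\|_p\gtrsim ar$. On the other hand,
\[ S(x)^2\lesssim ar\int_0^1(1+\|x\|_t)^{-100}dt\lesssim ar\sum_{k\ge0}2^{-100k}m(2^{-k}x), \]
where $m(x)=|\{t\in[0,1]:\|x\|_t\le1\}|$. Hence
\begin{equation}\label{lower}
K_p^p\gtrsim(ar)^q\Big(\int m^q\Big)^{-1}.
\end{equation}

Suppose $m(x)\ge\la$. Since $P_x$ is convex or concave, $\|x\|_t\le1$ on an interval of length $\la/2$. Since $|P_x''|\sim|x_3|$, first and second differences show that on this interval
\[ |P_x'|\lesssim b(\la):=\min\{r,a/\la\},\qquad|x_3|\lesssim\min\{R,b(\la)/\la\}. \]
The interval contains a point of $\frac\la4\Z$, so $x$ lies in one of $O(1/\la)$ boxes. Summing over dyadic $\la\le1$ gives, for $q>1$,
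\[ \int m^q\lesssim\sum_\la W(\la)\lesssim\log(2r)\sup_{\la\le1}W(\la), \]
where
\[ W(\la)=\la^{q-1}a\,b(\la)\min\{R,b(\la)/\la\}. \]
Here we used that the terms with $\la\le1/r$ form a geometric series.

\medskip
\noindent\fbox{Case 1: $p\ge4$}

For $\la<1/N$ we have $a/\la\ge r$ or $a/\la^2\ge R$, so $W$ is nondecreasing there. If $N>1$, then $W(\la)=a^3\la^{q-4}$ on $[1/N,1]$. Thus $\sup W=V(a,r,R)$, and \eqref{lower} gives the first term of $C_p$. This is the \emph{concentrated example}.

For the \emph{flat example}, use only the caps in one canonical plank. By \eqref{rescale}, this is the concentrated example with parameters $(a,M,1)$. Since $V(a,M,1)=a\min\{a,M\}$, it gives the second term.

\medskip
\noindent\fbox{Case 2: $2\le p\le4$}

The case $p=2$ is trivial. For $p>2$ use the flat example. Now
\[ W(\la)=\la^{q-1}a\min\{M,a/\la\}\le aM\min\{1,a/M\}^{q-1}, \]
and \eqref{lower} gives $K_p^p\gtrsim(\log R)^{-1}(M\max\{a,M\})^{q-1}$.

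\subsection{Proof of Theorem \ref{thmcone}}

Implicit constants may depend on $A$. Let $A_1$ be a power of two that is large in terms of $A$.

\begin{lemma}\label{offdiag}
Let $t_1<\dots<t_n$ be $A_1\si$-separated. Suppose that $\wh f_i$ is supported in the sector
\[ A^{-1}\le\rho\le A,\qquad|t-t_i|\le2A\si,\qquad|h|\le A\si^2 . \]
Then for $F=f_1+\dots+f_m$ and $G=f_{m+1}+\dots+f_n$,
\[ \int|FG|^2\le\sum_{i\ne j}\int|f_if_j|^2 . \]
\end{lemma}

\begin{proof}
We start with two orthogonality relations.

(i) \emph{If an interval of indices contains $i$ and $j$ but neither $k$ nor $l$, then $\langle f_if_j,f_kf_l\rangle=0$.} Say $i\le j$. Put $u=t_i-A_1\si/2$ and $v=t_j+A_1\si/2$, and let $\ell$ be the affine function that agrees with $\vp$ at $u$ and $v$. Then $\vp(t)-\ell(t)=c(t)(t-u)(t-v)$ with $\frac12\le c(t)\le1$. So the linear functional
\[ \xi_3-\xi_1\ell(\xi_2/\xi_1)=\rho(\vp(t)-\ell(t)+h) \]
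is negative on the sectors $i,j$ and positive on the sectors $k,l$. The two products therefore have disjoint Fourier supports.

(ii) \emph{If $i,j,l$ are distinct, then $\langle f_if_j,f_if_l\rangle=0$.} Otherwise there are points of the sectors $j$ and $l$ whose difference is a difference of two points of sector $i$. Let their $(\rho,t)$ coordinates be $(\rho,t_i+y)$ and $(\rho',t_i+y')$. We may assume $|y|\ge|y'|\ge\si$. In the coordinates \eqref{frame} at $t_i$ we get
\[ \rho y=\rho'y'+O(\si),\qquad\rho y\,\mu(y)=\rho'y'\mu(y')+O(\si^2), \]
where $\mu(y)=\int_0^1(\vp'(t_i+uy)-\vp'(t_i))\,du$. Since $\mu(0)=0$ and $\frac12\le\mu'\le1$, it follows that $|y||y-y'|\lesssim\si|y'|+\si^2$. Hence $|y-y'|\lesssim\si$, with a constant independent of $A_1$. This contradicts $j\ne l$.

Now let $\e_{ik}=\operatorname{sgn}(k-i)$ and $Q=\sum_{i,k}\e_{ik}f_i\overline{f_k}$. Since $\overline Q=-Q$,
\[ \int|Q|^2=-\frac12\sum_{i,j,k,l}(\e_{ik}\e_{jl}+\e_{il}\e_{jk})\langle f_if_j,f_kf_l\rangle . \]
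Each term is symmetric in $i,j$ and in $k,l$. Suppose $\{i,j\}$ and $\{k,l\}$ are disjoint. By (i), the inner product vanishes unless, up to these symmetries, $i<k<j<l$ or $k<i<l<j$. In both cases the coefficient is zero.

Suppose instead that $i=k$. The coefficient is then $\e_{il}\e_{ji}$, which is zero unless $j,l\ne i$. By (ii) only $j=l$ remains, with coefficient $-1$. Therefore
\begin{equation}\label{identity}
\int|Q|^2=\sum_{i\ne j}\int|f_if_j|^2 .
\end{equation}
Multiply $f_1,\dots,f_m$ by a number $z$ with $|z|=1$. The right side of \eqref{identity} is unchanged, while $Q$ becomes $Q_0+zF\overline G-\bar z\overline FG$, with $Q_0$ independent of $z$. Averaging over $z$ proves the lemma.
\end{proof}

In the next three statements, $F$ and $G$ are the sums of the $f_\ga$ with $J\subset[0,1]$ and $J\subset[2,6]$ respectively, and $S$ is the square function of all these $f_\ga$. When $R=1$ we also allow $G=F$.

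\begin{lemma}\label{L4}
We have $\int|FG|^2\lesssim B\int S^4$, where $B=r^2/R+a+ar/R$.
\end{lemma}

\begin{proof}
We count the pairs $(\ga,\ga')$ for which a given $\zeta$ can be written as $\xi+\xi'$ with $\xi\in A\ga$ and $\xi'\in A\ga'$.

First let $R\le A_1^2$. Once $\ga$ is chosen, $\rho'$ is determined up to $O(1/a)$ and $t'$ up to $O(1/a+1/r)$. There are thus $O(ar(1+r/a))=O(B)$ pairs, and Plancherel gives the result.

Now let $R>A_1^2$ and put $\si=\min\{1/A_1,r/R\}$, so that $\si\ge R^{-1/2}\ge1/r$. Group the caps into sectors of width $\si$, and split the sectors of $F$ and of $G$ into residue classes modulo $A_1$. Apply Lemma \ref{offdiag} to each pair of classes. By Plancherel, it remains to show that the count is $O(B)$ when $\ga$ and $\ga'$ lie in two fixed sectors at distance $\Delta\ge A_1\si$.

Let $t_*=\zeta_2/\zeta_1$, and say $t<t'$. If there is any solution, then $t_*-t\sim t'-t_*\sim\Delta$ throughout the two sectors, because $\rho\sim\rho'$ and $A_1$ is large. Using divided differences, the equation $\zeta=\xi+\xi'$ gives
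\[ \rho=\zeta_1\frac{t'-t_*}{t'-t},\qquad\rho'=\zeta_1-\rho, \]
\[ \Phi(t,t'):=\vp(t)+(t_*-t)\vp[t,t']=\frac{\zeta_3}{\zeta_1}+O(R^{-1}). \]
Both $\partial_{t'}\Phi=(t_*-t)\vp[t,t',t']$ and $-\partial_t\Phi=(t'-t_*)\vp[t,t,t']$ are comparable to $\Delta$.

There are $r\si$ choices for the interval $J$ of $\ga$. Given $J$, the value of $t'$ is determined up to $O(r^{-1}+(R\Delta)^{-1})$. Given $J$ and $J'$, the values of $\rho$ and $\rho'$ are determined up to $O((r\Delta)^{-1})$. So the number of pairs is
\[ \lesssim r\si\Big(1+\frac r{R\si}\Big)\Big(1+\frac a{r\si}\Big)=(r\si+a)\Big(1+\frac r{R\si}\Big)\lesssim B.\qedhere \]
\end{proof}

To interpolate, we must remove the Fourier support condition. Choose kernels $k_\ga$ such that $\wh k_\ga=1$ on $A\ga$, $\wh k_\ga$ is supported in $A'\ga$ for some $A'=A'(A)$, and
\[ |k_\ga(x)|\lesssim(arR)^{-1}(1+\|x\|_{t_\ga})^{-100}. \]
For an arbitrary family $g=(g_\ga)$, put $\Pi g=\sum_\ga k_\ga*g_\ga$ and $|g|=(\sum_\ga|g_\ga|^2)^{1/2}$.

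\begin{lemma}\label{linear}
Let $\kappa=\min\{1,a/r,r/R\}$. Then
\begin{align}
\Big\|\Big(\sum_\ga|k_\ga*g_\ga|^2\Big)^{1/2}\Big\|_4^2&\lesssim\log(2r)\,\|g\|_4^2,\label{nik}\\
\|\Pi g\|_\infty^2&\lesssim(ar/\kappa)\,\|g\|_\infty^2 .\label{sup}
\end{align}
Consequently, for $q\ge2$,
\begin{equation}\label{interp}
\int|FG|^q\lesssim\log^2(2r)\,B\,(ar/\kappa)^{q-2}\int S^{2q}.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{nik} is a maximal estimate for planks, of the kind used in \cite{MSS}. Let $\phi(y)=(1+y^2)^{-1}$ and
\[ w_t(x)=(arR)^{-1}\phi(P_x(t)/a)\,\phi(P_x'(t)/r)\,\phi(x_3/R). \]
Then $|k_\ga*g_\ga|^2\lesssim w_{t_\ga}*|g_\ga|^2$. By duality it suffices to prove
\begin{equation}\label{max}
\big\|\sup_\ga|w_{t_\ga}*v|\big\|_2\lesssim\log(2r)\|v\|_2 .
\end{equation}
The multiplier $\wh w_t(\xi)$ is a product of three values of $\wh\phi$, taken at multiples of the coordinates \eqref{frame}. As a function of $t$, each coordinate is monotone on either side of $\xi_2/\xi_1$. So $t\mapsto\wh w_t(\xi)$ has bounded variation, uniformly in $\xi$.

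List the points $t_\ga$ in order as $t_0,t_1,\dots$. For each $k$, Plancherel gives
\[ \sum_j\big\|(w_{t_{(j+1)2^k}}-w_{t_{j2^k}})*v\big\|_2^2\lesssim\|v\|_2^2 . \]
Every $w_{t_i}-w_{t_0}$ is a sum of such differences, with at most one for each of $O(\log(2r))$ values of $k$. This is the Rademacher--Menshov argument, and it proves \eqref{max}.

For \eqref{sup}, note that $\kappa^2\le a/R$. By Taylor's formula, $\|\cdot\|_t$ and $\|\cdot\|_{t'}$ are comparable when $|t-t'|\le\kappa$. Sort the caps into $O(1/\kappa)$ groups of angular width $\kappa$. Each group has $O(ar\kappa)$ caps, and their kernels have a common majorant of integral $O(1)$. Cauchy--Schwarz in each group gives $|\Pi g|\lesssim\kappa^{-1}(ar\kappa)^{1/2}\|g\|_\infty$.

Finally, consider the bilinear map $(g,g')\mapsto\Pi g\cdot\Pi g'$, with $g$ indexed by the caps of $F$ and $g'$ by those of $G$. By Lemma \ref{L4} (with $A'$), \eqref{nik} and homogeneity, it maps $L^4(\ell^2)\times L^4(\ell^2)$ to $L^2$ with norm $O(B^{1/2}\log(2r))$. By \eqref{sup}, it maps $L^\infty(\ell^2)\times L^\infty(\ell^2)$ to $L^\infty$ with norm $O(ar/\kappa)$. Bilinear interpolation gives \eqref{interp}, since $k_\ga*f_\ga=f_\ga$.
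\end{proof}

In general \eqref{interp} is not sharp. It becomes sharp if we first pass to the right coarser partition.

\begin{proposition}\label{bil}
For $q\ge2$,
\[ \int|FG|^q\lesssim\log^2(2r)\,\frac{(ar)^q}{V(a,r,R)}\int S^{2q}. \]
\end{proposition}

\begin{proof}
We may apply \eqref{interp} with any parameters $(a,r',R')$ such that $r'\le r$ and $R'\le\min\{R,r'^2\}$. Lowering $R$ costs nothing. Lowering $r$ means adding up $r/r'$ adjacent caps, which costs $(r/r')^q$ by Cauchy--Schwarz.

If $a\ge\min\{r,R\}$, then $N=1$. Take $r'=\min\{a,r\}$ and $R'=\min\{a,r,R\}$. Then $\kappa=1$ and $B\sim ar'/R'$, so apart from the logarithm the constant is
\[ \Big(\frac r{r'}\Big)^q\,\frac{ar'}{R'}\,(ar')^{q-2}=\frac{(ar)^q}{ar'R'}=\frac{(ar)^q}{V(a,r,R)}. \]

If $a<\min\{r,R\}$, take $r'=an$ and $R'=an^2$, where $n\in[1,N]$ is a power of two. Then $\kappa=1/n$ and $B\sim a$, so the constant is
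\[ \Big(\frac r{an}\Big)^q\,a\,(an)^{2q-4}=\frac{(ar)^q}{a^3n^{4-q}}. \]
Choose $n\sim N$ if $q\le4$, and $n=1$ if $q>4$.
\end{proof}

We now prove the upper bound in Theorem \ref{thmcone}.

\medskip
\noindent\fbox{Case 1: $p\ge4$}

Let $f_J$ and $S_J$ be the sum and the square function of the caps with $t_\ga\in J$. For $R^{-1/2}\le s\le1$ put
\[ \Lambda(s)=(ars)^q/V(a,rs,Rs^2). \]
By \eqref{rescale} and Proposition \ref{bil}, if $J\sim J'$ have length $s$ and $\theta$ has length $R^{-1/2}$, then
\begin{align*}
\int|f_Jf_{J'}|^q&\lesssim(\log R)^2\Lambda(s)\int(S_J^p+S_{J'}^p),\\
\int|f_\theta|^p&\lesssim(\log R)^2\Lambda(R^{-1/2})\int S_\theta^p .
\end{align*}
At each scale $\sum_JS_J^p\le S^p$. Lemma \ref{broad} therefore gives
\[ K_p\lesssim(\log R)^{1+2/p}\max_s\Lambda(s)^{1/p}. \]

For $s\le\min\{a/r,r/R\}$ we have $\Lambda(s)=(ars)^{q-1}/(Rs^2)$, which is monotone. For larger $s$, \eqref{defV} shows that $V(a,rs,Rs^2)$ is piecewise a power of $s$, with exponent $2$ or $(4-q)_+$. Both are at most $q$, so $\Lambda$ is nondecreasing there. The maximum is thus attained at $s=1$ or at $s=R^{-1/2}$, and these give the two terms of $C_p$.

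When $p=4$, we have $\Lambda(1)=\max\{a,M^2\}$ and $\Lambda(R^{-1/2})=M\max\{a,M\}$. Hence $K_4\lesssim(\log R)^{3/2}C_4$.

\medskip
\noindent\fbox{Case 2: $2\le p\le4$}

By Case 1 (with $A'$) and \eqref{nik}, the operator $\Pi$ maps $L^4(\ell^2)$ to $L^4$ with norm $O((\log R)^2C_4)$. By Plancherel, it maps $L^2(\ell^2)$ to $L^2$ with norm $O(1)$. Interpolation completes the proof of Theorem \ref{thmcone}. \qed

\section{Small cap square function estimate for paraboloid}

Points of $\R^{d+1}$ are written $(x,t)$, and $e(y)=e^{2\pi iy}$. The letter $B$ now denotes a cube of the $r$-grid in $\R^d$.

\subsection{Sharp examples}

Again let $\wh f_\ga$ be a nonnegative bump of integral one. If $\xi_\ga$ is the center of the cube $J$ of $\ga$, then
\[ |f_\ga(x,t)|\lesssim_n(1+|x+2t\xi_\ga|/r+|t|/R)^{-n}. \]

If we use all the caps, then $\|f\|_p\gtrsim r^d$ and $S^2\lesssim r^d(1+|(x,t)|/r)^{-d}$. For $p>p_0$ this gives $K_p\gtrsim r^{\frac d2-\frac{d+1}p}$. For $p\le p_0$ that bound is trivial.

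If we use the $M^d$ caps in one canonical cap, then $|f|\gtrsim M^d$ on a tube of volume $\sim R^{d/2+1}$, while $\|S\|_p\lesssim M^{d/2}(r^dR)^{1/p}$. Hence $K_p\gtrsim M^{d(\frac12-\frac1p)}$.

\subsection{Proof of Theorem \ref{thmpar}, cases (a) and (b)}

Let $\theta$ denote the canonical caps, and put $S_0^2=\sum_\theta|f_\theta|^2$. Fix $t$, and let $b$ range over the $R^{1/2}$-grid in $\R^d$. Local constancy gives
\[ \int S_0^p\,dx\lesssim R^{-\frac d2(q-1)}\sum_b\Big(\int_bS_0^2\,dx\Big)^q\le R^{-\frac d2(q-1)}\sum_B\Big(\int_BS_0^2\,dx\Big)^q . \]
By local orthogonality and H\"older's inequality, the last sum is $\lesssim r^{d(q-1)}\int S^p\,dx$. Thus
\begin{equation}\label{flat}
\sum_\theta\|f_\theta\|_p^p\le\|S_0\|_p^p\lesssim M^{d(q-1)}\|S\|_p^p .
\end{equation}
Together with (SF), this proves (b).

For (a), let $\cE g(x,t)=\int e(x\cdot\xi+t|\xi|^2)g(\xi)\,d\xi$. Tao's theorem \cite{Tao} states that $\|\cE g_1\cE g_2\|_q\lesssim\|g_1\|_2\|g_2\|_2$ for $q>\frac{d+3}{d+1}$, when $g_1,g_2$ have bounded, separated supports. Suppose $F,G$ have separated Fourier supports in the $O(1/T)$-neighborhood of a bounded part of the paraboloid. Slicing this neighborhood into translates of the paraboloid, and using H\"older's inequality with the trivial case $q=1$, we get
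\[ \int|FG|^q\lesssim_\e T^{\e-(q-1)-\nu}\|F\|_2^q\|G\|_2^q,\qquad\nu=\min\Big\{1,\frac{(d+1)(q-1)}2\Big\}. \]

Let $F,G$ be sums of $f_\ga$ over two separated cubes, for any parameters $r^2\ge R\ge1$. Take $T=\min\{r,R\}$ and localize smoothly to boxes $B\times I$ with $|I|=T$. Plancherel and H\"older's inequality then give
\[ \int|FG|^q\lesssim_\e r^{d(q-1)}T^{\e-\nu}\int S^p . \]
(For bounded $r$ this is just Cauchy--Schwarz.) By parabolic rescaling, a pair $J\sim J'$ of side $s$ therefore has the constant $(rs)^{d(q-1)}\min\{rs,Rs^2\}^{-\nu}$, up to $R^\e$. The logarithm of this constant is convex in $\log s$, so it is largest at $s=1$ or $s=R^{-1/2}$. Lemma \ref{broad} and \eqref{flat} yield
\[ K_p^p\lessapprox M^{d(q-1)}+r^{d(q-1)-\nu}. \]
If $p\ge2+\frac4{d+1}$, then $\nu=1$ and we are done. Otherwise the last term is $r^{(d-1)(q-1)/2}$, which is at most the first term when $\alpha\ge\frac d{d+1}$.

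\subsection{Proof of Theorem \ref{thmpar}, case (c)}

Now $r=R^{1/2}$, and by (b) we may assume $p>p_0$. We first combine (SF) and (K) with a $TT^*$ localization of the kind used by Bourgain \cite{Bo}.

\begin{lemma}\label{nearfar}
Let $L\ge1$ be an integer, and let $\tau$ range over the $L^{-1}$-grid in $\R^d$. For $g$ supported in $[0,1]^d$, put $[g]=(\sum_\tau\|g\|_{L^2(\tau)}^{p_0})^{1/p_0}$. Then, for every interval $I$ of length $L^2$ and every $Y\subset\R^{d+1}$ of finite measure,
\begin{align}
\|\cE g\|_{L^{p_0}(\R^d\times I)}&\le C_\e L^{\e+1/p_0}[g],\label{slab}\\
\int_Y|\cE g|&\le C_\e L^{\e+1/p_0}|Y|^{1/p_0'}[g]+CL^{-d/2}|Y|\,\|g\|_2.\label{global}
\end{align}
\end{lemma}

\begin{proof}
Choose a Schwartz function $\psi(t)$ adapted to $I$, with $|\psi|\ge1$ on $I$ and Fourier support in $[-L^{-2},L^{-2}]$. Put $F_\tau=\psi\,\cE(g\mathbf 1_\tau)$, so that $\|F_\tau\|_2^2\sim L^2\|g\|_{L^2(\tau)}^2$. By local constancy, $|F_\tau|^2$ is at most $CL^{-d}\|g\|_{L^2(\tau)}^2$ times an average of indicator functions of tubes. These tubes have radius $L$, length $L^2$ and the direction dual to $\tau$. Now (SF), Minkowski's inequality and (K) give \eqref{slab}. The same proof works on $[-1,2]^d$.

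For \eqref{global}, write $\int_Y|\cE g|=\langle g,\cE^*h\rangle$ with $|h|\le\mathbf 1_Y$. Let $h_j$ be the restriction of $h$ to $jL^2\le t<(j+1)L^2$. Choose bumps $\mathbf 1_\tau\le\chi_\tau\le\mathbf 1_{3\tau}$. Expanding $\int\chi_\tau|\cE^*h|^2$, we find
\[ \|\cE^*h\|_{L^2(\tau)}^2\le3\sum_j\|\cE^*h_j\|_{L^2(3\tau)}^2+b_\tau^2, \]
where $b_\tau^2$ is the integral of $|\cE\chi_\tau(x-x',t-t')|$ over the pairs of points of $Y$ with $|t-t'|\ge L^2$.

For $|t|\ge L^2$, integration by parts gives
\[ |\cE\chi_\tau(x,t)|\lesssim L^{-d}\big(1+L\dist(-x/(2t),\tau)\big)^{-d-1}. \]
Hence $\sum_\tau b_\tau^2\lesssim L^{-d}|Y|^2$. Since $p_0'\le2$, the dual form of \eqref{slab} gives
\[ \sum_\tau\Big(\sum_j\|\cE^*h_j\|_{L^2(3\tau)}^2\Big)^{p_0'/2}\le\sum_{j,\tau}\|\cE^*h_j\|_{L^2(3\tau)}^{p_0'}\lesssim_\e L^{p_0'(\e+1/p_0)}|Y|. \]
H\"older's inequality in $\tau$ proves \eqref{global}.
\end{proof}

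Let $U(t)g=\cE\wh g(\cdot,t)$. Let $D=Lr$, suppose $g$ is supported in $[0,D]^d$, and put $\tilde g(\xi)=D^{d/2}g(D\xi)$. The formula for the Schr\"odinger kernel gives
\[ |U(t)g(x)|=\Big|\frac D{2t}\Big|^{d/2}\Big|\cE\tilde g\Big(\frac{Dx}{2t},-\frac{D^2}{4t}\Big)\Big|. \]
On $\Omega=\{D/16\le|t|\le D\}$ this change of variables has Jacobian comparable to one. So, for $g$ supported in any cube of the $D$-grid and for $Y\subset\Omega$,
\begin{align}
\|Ug\|_{L^{p_0}(\Omega)}&\le C_\e(1+D/L^2)L^{\e+1/p_0}[g]_r,\label{slab2}\\
\int_Y|Ug|&\le C_\e L^{\e+1/p_0}|Y|^{1/p_0'}[g]_r+CL^{-d/2}|Y|\,\|g\|_2,\label{global2}
\end{align}
where $[g]_r=(\sum_B\|g\|_{L^2(B)}^{p_0})^{1/p_0}$.

Next we fix a wave packet decomposition. Choose a real $\chi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\sum_{k\in\Z^d}\chi(\xi-k/2)^2=1$. For $T=(y,v)\in r\Z^d\times(2r)^{-1}\Z^d$ put
\[ \wh\phi_T(\xi)=r^{d/2}\chi(r(\xi-v))e(-y\cdot\xi),\qquad x_T(t)=y-2tv . \]
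The functions $\phi_T$ form a Parseval frame. Only $|v|\lesssim1$ will occur.

For $0\le t\le2R$ we have $|U(t)\phi_T(x)|\lesssim_nr^{-d/2}(1+|x-x_T(t)|/r)^{-n}$. For each $v$, only $O(1)$ packets have $x_T(t)$ in a given cube $B'$. Local orthogonality and Cauchy--Schwarz therefore give, for $k=2$ and $k=\infty$,
\begin{equation}\label{packet}
\Big\|\sum_{x_T(t)\in B'}b_TU(t)\phi_T\Big\|_{L^k(B)}\lesssim_n\Big(1+\frac{\dist(B,B')}r\Big)^{-n}\Big(\sum_{x_T(t)\in B'}|b_T|^2\Big)^{1/2}.
\end{equation}

Fix a small $\e>0$ and a power of two $D_0\in[R^{1-\e},2R^{1-\e}]$, and let $I_0=[0,D_0)$. Here is the amplitude dependent estimate.

\begin{proposition}\label{amp}
Let $u=\sum_Tc_T(t)U(t)\phi_T$ on $\R^d\times I_0$, where the sum is over $|v|\lesssim1$ and $|y|\lesssim D_0$, and each $c_T$ is a polynomial of degree at most $n_0$. Put
\[ E(B,t)=\sum_{x_T(t)\in B}|c_T(t)|^2,\qquad\eta=\frac c{\log R}, \]
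where $c>0$ is a small constant depending on $n_0$. Then for every $\la>0$,
\[ \la^{p_0}|\{|u|>\la\}|\lesssim_{\e,n_0}\frac{R^{O(\e)}}r\int_{I_0}\ \sum_{B:\,E(B,t)>\eta^2\la^2}E(B,t)^{p_0/2}\,dt . \]
\end{proposition}

\begin{proof}
We may take $\la=1$. Call $B$ \emph{heavy} at time $t$ if $E(B,t)>\eta^2$. Call $T$ heavy at time $t$ if $x_T(t)$ lies in a heavy cube. Say that $T$ is \emph{dense} on an interval $I$ if it is heavy at a set of times in $I$ of measure at least $|I|/2$.

We use the Remez inequality in the following form. If $P$ is a polynomial of degree at most $n_0$, and $Z\subset I$ has $|Z|\ge|I|/4$, then
\begin{equation}\label{remez}
\sup_I|P|\lesssim\frac1{|I|}\int_Z|P| .
\end{equation}

\emph{Step 1: stopping.} Let $I\subset I_0$ be dyadic, with $|I|=Lr$ and $L\ge1$. Let $\T_I$ consist of those $T$ that are dense on $I$ and on no larger dyadic subinterval of $I_0$ containing $I$. For a cube $Q$ of the $|I|$-grid, let $\T_{I,Q}$ consist of those $T\in\T_I$ that lie in $Q$ at the left endpoint $t_I$ of $I$. These packets stay in $CQ$ during $I$ and during its parent. Let $u_{I,Q}$ be the corresponding part of $u$, restricted to $t\in I$. Put
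\[ H_{I,Q}=\frac1r\int_I\ \sum_{B\subset CQ\text{ heavy}}E(B,t)^{p_0/2}\,dt . \]
There are $O(\log R)$ scales, so it suffices to prove that
\begin{equation}\label{goal}
|\{|u|>1\}|\lesssim R^{O(\e)}\sum_{I,Q}H_{I,Q}.
\end{equation}

If $I\ne I_0$, no $T\in\T_I$ is dense on the parent of $I$. Apply \eqref{remez} to $c_T$ on the parent, with $Z$ the set of times at which $T$ is not heavy. Since $CQ$ contains $O(L^d)$ cubes $B$, squaring and summing gives
\begin{equation}\label{energy}
\sum_{T\in\T_{I,Q}}\sup_I|c_T|^2\lesssim L^d\eta^2\qquad(I\ne I_0).
\end{equation}
By \eqref{packet} and \eqref{energy}, the tails of these $u_{I,Q}$ outside $2CQ$ add up to $O(\eta)$ at each scale.

At a given time $t$, a packet that is dense on no dyadic interval containing $t$ is in particular not dense on the one of length $r$. The argument for \eqref{energy}, applied on that interval, and \eqref{packet} show that all such packets together contribute $O(\eta)$.

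For small $c$ these errors total at most $\frac13$. So there is $c_1>0$, independent of $c$, such that each point of $\{|u|>1\}$ either satisfies $|\sum_Qu_{I_0,Q}|>\frac13$ or lies in one of the sets
\[ Y_{I,Q}=\{|u_{I,Q}|\ge c_1/\log R\},\qquad I\ne I_0 . \]

\emph{Step 2: recovering the packets from their heavy times.} Fix $I$ and $Q$, and let $I'$ be one of the $16$ equal subintervals of $I$. For $T\in\T_{I,Q}$, the set $Z_T$ of heavy times in $I\setminus3I'$ has measure at least $|I|/4$. By \eqref{remez} and the Hahn--Banach theorem, there are functions $m_{T,j}=O(1)$ supported in $Z_T$ with
\[ c_T(t)=\sum_{j=0}^{n_0}\Big(\frac{t-t_I}{|I|}\Big)^j\frac1{|I|}\int m_{T,j}(s)c_T(s)\,ds . \]
Hence, for $t\in I'$,
\begin{equation}\label{reproduce}
|u_{I,Q}(\cdot,t)|\le\sum_j\frac1{|I|}\int_{I\setminus3I'}|U(t-s)g_{j,s}|\,ds,
\end{equation}
where
\[ g_{j,s}=\sum_{T\in\T_{I,Q}}m_{T,j}(s)c_T(s)U(s)\phi_T . \]
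In \eqref{reproduce} we have $|I|/16\le|t-s|\le|I|$. Only packets that are heavy at time $s$ occur in $g_{j,s}$. So, with $Q'$ ranging over the $|I|$-grid, \eqref{packet} gives
\begin{align*}
\sum_{Q'}[g_{j,s}\mathbf 1_{Q'}]_r&\lesssim\Big(\sum_{B\subset CQ\text{ heavy}}E(B,s)^{p_0/2}\Big)^{1/p_0},\\
\sum_{Q'}\|g_{j,s}\mathbf 1_{Q'}\|_2&\lesssim\Big(\sum_{T\in\T_{I,Q}}|c_T(s)|^2\Big)^{1/2}.
\end{align*}

\emph{Step 3: conclusion.} Let $I\ne I_0$ and $Y=Y_{I,Q}$, which has finite measure. Apply \eqref{global2}, with $D=|I|$, to each $g_{j,s}\mathbf 1_{Q'}$. Use \eqref{energy}, H\"older's inequality in $s$, and $L/|I|=1/r$. Summing over $I'$, we obtain
\[ \frac{c_1}{\log R}|Y|\le\int_Y|u_{I,Q}|\le C_\e R^\e|Y|^{1/p_0'}H_{I,Q}^{1/p_0}+C\eta|Y| . \]
For small $c$ the last term can be absorbed. Thus $|Y_{I,Q}|\lesssim R^{O(\e)}H_{I,Q}$.

For $I=I_0$ there are $O(1)$ cubes $Q$, and $D_0/L^2=R/D_0\le R^\e$. Using \eqref{slab2} in place of \eqref{global2} gives $\|u_{I_0,Q}\|_{p_0}^{p_0}\lesssim R^{O(\e)}H_{I_0,Q}$. Chebyshev's inequality completes the proof of \eqref{goal}.
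\end{proof}

Multiply the inequality of Proposition \ref{amp} by $\la^{p-p_0-1}$ and integrate in $\la$. Since $p>p_0$, we get
\begin{equation}\label{integrated}
\int_{\R^d\times I_0}|u|^p\lesssim\frac{R^{O(\e)}}r\int_{I_0}\sum_BE(B,t)^q\,dt .
\end{equation}

It remains to pass from $f$ to $u$. Cover $\R^{d+1}$ by cubes of side $D_0$, and by translation consider $\Box=I_0^{d+1}$. Let $\psi$ be a Schwartz function adapted to the concentric cube of side $2R$, with $|\psi|\ge1$ on $\Box$ and Fourier support in a ball of radius $1/R$. We claim that
\begin{equation}\label{local}
\|\psi^2f\|_{L^p(\Box)}^p\lesssim R^{O(\e)}r^{dq-d-1}\|\psi S\|_p^p .
\end{equation}
Summing \eqref{local} over the cubes costs a further $R^{O(\e)}$ and proves (c).

Normalize $\|\psi S\|_p=1$, so that $\|\psi^2f\|_2\lesssim R^{O(1)}$. Expand
\[ \psi^2f=\sum_T\tilde c_T(t)U(t)\phi_T,\qquad\tilde c_T(t)=\langle(\psi^2f)(\cdot,t),U(t)\phi_T\rangle . \]
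Each $\tilde c_T$ is bounded by $R^{O(1)}$ and has Fourier support in $[-C/R,C/R]$. By Bernstein's inequality, its Taylor polynomial $c_T$ of degree $n_0$ approximates it on $I_0$ with error $O(R^{O(1)-\e n_0})$.

Choose $n_0$ large in terms of $\e$, and discard the packets with $|y|>CD_0$. The resulting function $u$ differs from $\psi^2f$ on $\Box$ by an arbitrarily large negative power of $R$. The dual form of \eqref{packet}, local orthogonality and H\"older's inequality give, with a similarly negligible error,
\[ \sum_BE(B,t)^q\lesssim\sum_B\|(\psi^2f)(\cdot,t)\|_{L^2(B)}^{p}\lesssim r^{d(q-1)}\int|\psi S|^p\,dx . \]
Inserting this in \eqref{integrated} proves \eqref{local}, and with it Theorem \ref{thmpar}. \qed

\end{document}
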